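\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\cru}{cr}
\DeclareMathOperator{\rot}{rot}

\title{The optimal drawings of $K_{5,n}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two vertices of the $n$-vertex class in a drawing of $K_{5,n}$ are
\emph{antipodal} if no edge at one of them crosses an edge at the other.
For even $n$, Hern\'andez-V\'elez, Medina, and Salazar classified the
crossing-minimal drawings without antipodal vertices. There are none if
$n\equiv 2\pmod 4$, and if $n\equiv 0\pmod 4$ then each has the same vertex
rotations as a member of a two-parameter family $D_{r,s}$. We give a short proof
of this theorem. It rests on one Jordan curve argument for four vertices, and on
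one count at a largest class of interchangeable vertices. We assume only
Kleitman's formula for $\cru(K_{5,n})$ and his parity theorem.
\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

The \emph{crossing number} $\cru(G)$ is the least number of crossings with which
a graph $G$ can be drawn in the plane, and a drawing that attains it is
\emph{optimal}. As is well known, optimal drawings are \emph{good}: edges with a
common end do not cross, and any other two edges cross at most once.

Tur\'an's brick factory problem asks for $\cru(K_{m,n})$.
Zarankiewicz~\cite{zar} found drawings with
\[
Z(m,n):=\Bigl\lfloor\frac m2\Bigr\rfloor\Bigl\lfloor\frac{m-1}2\Bigr\rfloor
\Bigl\lfloor\frac n2\Bigr\rfloor\Bigl\lfloor\frac{n-1}2\Bigr\rfloor
\]
crossings, but his proof of their optimality had a gap (see~\cite{guy}).
Kleitman~\cite{kleitman} established $\cru(K_{m,n})=Z(m,n)$ for $m\le 6$, and
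Woodall~\cite{woodall} did so by computer for $K_{7,7}$ and $K_{7,9}$. Later work
on lower bounds is reviewed in~\cite{balogh}. A proof for all $m$ and $n$ was
recently announced in~\cite{openai}; we make no use of it.

Our subject is the drawings that attain the minimum. Hern\'andez-V\'elez, Medina,
and Salazar~\cite{hms} described them for $K_{5,n}$ with $n$ even, by classifying
those in which no two vertices are antipodal (Theorem~\ref{thm:main} below).
Theirs is the only proof we know of. It associates to a drawing a graph called
its \emph{core}, together with a system of linear equations, and excludes two
small configurations, each of which splits into four cases. It then establishes
the connectivity of the core, bounds its degrees, girth and order, and examines
the graphs that remain.

We keep the core and the equations, and replace the analysis by two observations.
First, both excluded configurations have the same pattern of crossings, and this
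pattern is impossible because it would give one vertex three neighbors in a
cyclic order (Proposition~\ref{pro:key}). Second, a vertex of maximum weight in
the core is adjacent to the whole opposite side, which has exactly twice its
weight (Proposition~\ref{pro:heavy}). It follows at once that $4$ divides $n$,
and the rotations are then read from a table with two rows. No enumeration of
graphs is needed, and no linear system has to be solved.

We take two facts from the literature, both due to Kleitman~\cite{kleitman} and
both also used in~\cite{hms}. (For the second, see also~\cite{harborth}.)
\begin{itemize}
\item[(K1)] $\cru(K_{5,n})=Z(5,n)$. This equals $n(n-2)$ if $n$ is even, and
$(n-1)^2$ if $n$ is odd.
\item[(K2)] The number of crossings in a good drawing of $K_{5,3}$ is even.
\end{itemize}

Section~\ref{sec:rot} fixes the notation and contains the topological lemma we
need, and Section~\ref{sec:main} states the results. In Sections~\ref{sec:twins}
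and~\ref{sec:core} we group the vertices into classes and define the core.
Sections~\ref{sec:types} to~\ref{sec:heavy} establish its properties, which are
combined in Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}.

\section{Rotations and isomorphism.}\label{sec:rot}

Our terminology follows~\cite{hms}. The five vertices in one class of $K_{5,n}$
are \emph{black} and are named $0,1,2,3,4$. The other $n$ vertices are
\emph{white}. Let $D$ be a good drawing. For distinct white vertices $u,v$, let
$\cru_D(u,v)$ count the crossings of an edge at $u$ with an edge at $v$, and let
$\cru_D(u):=\sum_{v\ne u}\cru_D(u,v)$. We say that $u$ and $v$ are
\emph{antipodal} if $\cru_D(u,v)=0$, and that $D$ is \emph{antipodal-free} if it
has no such pair.

The \emph{rotation} $\rot(x)$ of a vertex $x$ is the counterclockwise cyclic
order of the edges at $x$, each edge being recorded by its other end. Two
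drawings of $K_{5,n}$ are \emph{isomorphic} if, after a renaming of the black
vertices in one of them, their white vertices have the same multiset of
rotations.

The next lemma is an elementary instance of the relation between rotations and
crossings studied in~\cite{kleitman,woodall}. We shall apply it to vertices of
both colors.

\begin{lemma}\label{lem:arcs}
In a good drawing of $K_{5,n}$, let $x,y$ be two vertices of one color and let
$K$ be a set of vertices of the other. For $k\in K$, let $\alpha_k$ be the simple
arc formed by the edges $xk$ and $ky$. Restrict the rotations of $x$ and $y$ to
$K$.
\begin{enumerate}
\item[(a)] If no two of the arcs cross, then $\rot(y)$ is the reverse of
$\rot(x)$.
\item[(b)] If $\alpha_k$ crosses $\alpha_l$, and neither of them crosses a third
arc, then $k$ and $l$ are consecutive in $\rot(x)$.
\item[(c)] If there is exactly one crossing among the arcs, and it involves
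$\alpha_k$ and $\alpha_l$, then $\rot(y)$ is obtained from $\rot(x)$ by
exchanging $k$ with $l$ and reversing.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the standard fact that internally disjoint arcs from $x$ to $y$ are
arranged like meridians on a sphere.

For (b), follow $\alpha_k$ from $x$ until it first meets $\alpha_l$, and return
to $x$ along $\alpha_l$. This traces a simple closed curve $C$ that avoids $y$.
Every other arc meets $C$ only at $x$ and ends at $y$, so it leaves $x$ on the
side of $C$ that contains $y$. Thus one of the two angles between $xk$ and $xl$
contains no arc.

For (c), cut $\alpha_k$ and $\alpha_l$ at their crossing, and join the initial
part of each to the final part of the other. The two new arcs only touch, so they
can be pulled apart. Now apply the fact stated for (a).
\end{proof}

\section{The drawings $D_{r,s}$ and the main results.}\label{sec:main}

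For integers $r,s\ge0$, an antipodal-free optimal drawing $D_{r,s}$ of
$K_{5,4(r+s)}$ is constructed in~\cite[Section~3]{hms}. Its white vertices have
the following rotations and multiplicities.
\begin{equation}\label{eq:drs}
\begin{array}{cccccc}
(01234)&(04312)&(04231)&(01342)&(01432)&(02314)\\ \hline
r+s&r+s&r&r&s&s
\end{array}
\end{equation}
Being isomorphic to $D_{r,s}$ means precisely having these rotations, up to a
renaming of the black vertices, so nothing else about $D_{r,s}$ will be needed.

\begin{theorem}[Hern\'andez-V\'elez, Medina, and Salazar~\cite{hms}]
\label{thm:main}
Let $D$ be an optimal drawing of $K_{5,n}$, where $n$ is positive and even.
\begin{enumerate}
\item If $n\equiv2\pmod4$, then $D$ has a pair of antipodal vertices.
\item If $n\equiv0\pmod4$ and $D$ is antipodal-free, then $D$ is isomorphic to
$D_{r,s}$ for some integers $r,s\ge0$ with $4(r+s)=n$.
\end{enumerate}
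\end{theorem}

Before turning to the proof we recall, with the argument of~\cite{hms}, how this
yields a description of all the optimal drawings.

\begin{theorem}[\cite{hms}]\label{thm:dec}
If $n$ is even, then the white vertices of any optimal drawing of $K_{5,n}$ can
be partitioned into antipodal pairs and one further set, possibly empty, that
induces an antipodal-free drawing isomorphic to some $D_{r,s}$.
\end{theorem}

\begin{proof}
Suppose that $u,v$ are antipodal in an optimal drawing $D$. Since
$\cru(K_{5,3})=4$, every other white vertex $w$ satisfies
$\cru_D(u,w)+\cru_D(v,w)\ge4$. Deleting $u$ and $v$ therefore leaves at most
$n(n-2)-4(n-2)=Z(5,n-2)$ crossings, and so leaves an optimal drawing. Delete
antipodal pairs for as long as possible. If any white vertices remain, apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Twin vertices.}\label{sec:twins}

In this section $n$ is even and $D$ is an optimal drawing of $K_{5,n}$. The first
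statement and its proof appear in~\cite[Section~6]{hms}. The second combines it
with the familiar device of redrawing one vertex next to another, which is also
used in~\cite[Section~5]{hms}.

\begin{proposition}\label{pro:reg}
Every white vertex $u$ satisfies $\cru_D(u)=2n-4$.
\end{proposition}

\begin{proof}
Deleting $u$ leaves a drawing of $K_{5,n-1}$, so (K1) gives
$\cru_D(u)\le n(n-2)-(n-2)^2=2n-4$. The $n$ numbers $\cru_D(u)$ add up to
$2n(n-2)$, so equality holds for each of them.
\end{proof}

\begin{proposition}\label{pro:twins}
If $\cru_D(u,v)\ge4$, then $\cru_D(u,v)=4$, and $\cru_D(u,x)=\cru_D(v,x)$ for
every other white vertex $x$.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_5$ be the edges at $u$, in cyclic order. Remove $v$ and reinsert
it close to $u$, between $e_5$ and $e_1$. Let the new edges go around $u$, one
way to reach $e_1,e_2,e_3$ and the other way to reach $e_5,e_4$, and then run
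alongside these edges to the black vertices. The resulting drawing $D'$ has
$\cru_{D'}(u,v)=0+1+2+1+0=4$, and $\cru_{D'}(v,x)=\cru_D(u,x)$ for every other
white vertex $x$.

As $\cru_D(u)=\cru_D(v)$, the total number of crossings has changed by
$4-\cru_D(u,v)\le0$. Hence $\cru_D(u,v)=4$ and $D'$ is optimal.
Proposition~\ref{pro:reg}, applied to both drawings, now gives
\[
0=\cru_{D'}(x)-\cru_D(x)=\cru_D(u,x)-\cru_D(v,x).\qedhere
\]
\end{proof}

Call white vertices $u,v$ \emph{twins} if $u=v$ or $\cru_D(u,v)=4$. By
Proposition~\ref{pro:twins} this is an equivalence relation, and for vertices
$u,v$ in different classes $\cru_D(u,v)$ is at most $3$ and depends only on the
two classes. We do not yet know that twins have the same rotation.

\section{The core of an antipodal-free drawing.}\label{sec:core}

For the rest of the paper, $n$ is positive and even, and $D$ is an antipodal-free
optimal drawing of $K_{5,n}$.

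Choose one vertex from each class of twins, arbitrarily. The \emph{core} $G$ is
the graph on the chosen vertices in which $u$ and $v$ are adjacent when
$\cru_D(u,v)=1$. (In~\cite{hms} the vertices of the core are rotations instead.)
Let $N(u)$ be the set of neighbors of $u$ in $G$. The \emph{weight} $t(u)$ is the
size of the class of $u$, and $t(X):=\sum_{u\in X}t(u)$ for $X\subseteq V(G)$.

By (K2), the sum $\cru_D(u,v)+\cru_D(v,w)+\cru_D(u,w)$ is even for any three
white vertices. Hence $V(G)$ splits into two \emph{sides} $A$ and $B$ such that
$\cru_D(u,v)$ is odd exactly when $u$ and $v$ are on different sides. Distinct
vertices of $G$ are neither antipodal nor twins, so
\[
\cru_D(u,v)=
\begin{cases}
2&\text{if $u$ and $v$ are on the same side,}\\
1\text{ or }3&\text{if they are on different sides.}
\end{cases}
\]
In particular, $G$ is bipartite. The linear equations of~\cite[Section~6]{hms}
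now take the following form.

\begin{proposition}\label{pro:bal}
We have $t(N(u))=t(u)+\frac12t(B)$ for $u\in A$, and
$t(N(u))=t(u)+\frac12t(A)$ for $u\in B$.
\end{proposition}

\begin{proof}
For $u\in A$, Proposition~\ref{pro:reg} says that
\[
2n-4=4\bigl(t(u)-1\bigr)+2\bigl(t(A)-t(u)\bigr)+t(N(u))
+3\bigl(t(B)-t(N(u))\bigr).
\]
Substitute $n=t(A)+t(B)$ and simplify. The case $u\in B$ is symmetric.
\end{proof}

\section{Properties of cores. I. Types.}\label{sec:types}

A crossing in $D$ involves edges $ui$ and $vj$ with distinct black ends $i,j$. We
call the unordered pair $ij$ its \emph{type}. Let $P(u,v)$ be the set of types of
the crossings counted by $\cru_D(u,v)$. These sets take the place of the
antiroutes in~\cite{hms}. For an edge $uv$ of $G$, the only member of $P(u,v)$ is
the \emph{type of $uv$}, written $\tau(uv)$.

We picture the rotation of a white vertex as a pentagon, whose \emph{segments}
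are the five pairs of consecutive black vertices. Parts (b) and (c) of
Lemma~\ref{lem:arcs} give the following.

\begin{proposition}\label{pro:edge}
If $uv$ is an edge of $G$, then $\tau(uv)$ is a segment of $\rot(u)$, and
$\rot(v)$ is obtained from $\rot(u)$ by exchanging the two elements of $\tau(uv)$
and reversing.\hfill$\Box$
\end{proposition}

Paths with two edges are handled by the classical counting argument for
$\cru(K_{3,n})$.

\begin{proposition}\label{pro:path}
Let $vuw$ be a path in $G$. The four crossings in the drawing of $K_{5,3}$
induced by $u,v,w$ have distinct types, and these form a triangle and a disjoint
edge on the black vertices. Thus, if $\{h,i,j,k,l\}=\{0,1,2,3,4\}$, then:
\begin{enumerate}
\item[(a)] if $\tau(uv)=ij$ and $\tau(uw)=jk$, then $P(v,w)=\{ik,hl\}$;
\item[(b)] if $\tau(uv)=ij$ and $\tau(uw)=kl$, then $P(v,w)$ is $\{hi,hj\}$ or
$\{hk,hl\}$.
\end{enumerate}
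\end{proposition}

\begin{proof}
There are $1+1+2=4$ crossings, since $v$ and $w$ are on the same side. Let $H$ be
the graph on the black vertices formed by the pairs that are not the type of any
of them. Then $H$ has at least six edges. It has no triangle, since otherwise we
would have a drawing of $K_{3,3}$ without crossings. It has no $5$-cycle either,
since a sixth edge would then create a triangle. So $H$ is bipartite, and hence
$H=K_{2,3}$. The complement of $K_{2,3}$ is a triangle and a disjoint edge.
\end{proof}

In particular, the edges of $G$ at a vertex $u$ have as their types
\emph{distinct} segments of $\rot(u)$.

\section{Properties of cores. II. Forbidden configurations.}\label{sec:forb}

The next statement replaces the two excluded configurations
of~\cite[Section~7]{hms}. As there, the contradiction comes from the rotations of
the black vertices.

\begin{proposition}\label{pro:key}
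Let $vuw$ be a path in $G$ whose two edges have disjoint types. Then $u$ is the
only common neighbor of $v$ and $w$, and $u$ has degree at most $3$.
\end{proposition}

\begin{proof}
Name the black vertices so that $\tau(uv)=01$ and $\tau(uw)=23$. We are still
free to exchange $0$ with $1$, to exchange $2$ with $3$, and to exchange
$(v,0,1)$ with $(w,2,3)$. We claim that if either conclusion fails, then, after
such exchanges, there is a fourth vertex $z$ for which
\begin{equation}\label{eq:pattern}
\begin{array}{l|l|l}
P(u,v)=\{01\}&P(u,w)=\{23\}&14\in P(u,z)\subseteq\{04,14\}\\[2pt]
P(w,z)\subseteq\{01,02,03,04\}&P(v,z)\subseteq\{04,23\}&
P(v,w)\subseteq\{04,14,24,34\}.
\end{array}
\end{equation}
The last entry always holds: by Proposition~\ref{pro:path}(b), $P(v,w)$ is
$\{04,14\}$ or $\{24,34\}$.

Suppose first that $v$ and $w$ have a common neighbor $z\ne u$. The only pairs
that complete $P(v,w)$ to a triangle and a disjoint edge are $01$ and $23$, so
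these are the types of $vz$ and $wz$. As $\tau(vz)\ne\tau(vu)$, we get
$\tau(vz)=23$ and $\tau(wz)=01$. The path $uvz$ now shows that $P(u,z)$ is
$\{04,14\}$ or $\{24,34\}$, and by symmetry we may assume the former. Thus
\eqref{eq:pattern} holds.

Suppose next that $u$ has degree at least $4$. Then at most one segment of
$\rot(u)$ is not the type of an edge at $u$, so some edge $uz$ has a type
containing $4$. By symmetry we may assume $\tau(uz)=14$.
Proposition~\ref{pro:path} gives $P(v,z)=\{04,23\}$, and shows that $P(w,z)$ is
$\{02,03\}$ or $\{01,04\}$. Again \eqref{eq:pattern} holds, and the claim is
proved.

Now apply Lemma~\ref{lem:arcs} with $K=\{u,v,w,z\}$ and two black vertices $i,j$
in the roles of $x,y$. The arcs $\alpha_a$ and $\alpha_b$ cross exactly when
$ij\in P(a,b)$. The type $01$ occurs in $P(u,v)$, and nowhere outside the first
column of \eqref{eq:pattern}. So, by Lemma~\ref{lem:arcs}(b), $u$ and $v$ are
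consecutive in $\rot(1)$, restricted to $K$. In the same way, the type $23$ and
the second column show that $u$ and $w$ are consecutive in $\rot(2)$, and the
type $14$ and the third column show that $u$ and $z$ are consecutive in
$\rot(1)$.

The type $12$ does not occur in \eqref{eq:pattern} at all, so by
Lemma~\ref{lem:arcs}(a), $\rot(2)$ is the reverse of $\rot(1)$ on $K$. Hence $u$
is next to each of $v$, $w$ and $z$ in a single cyclic order, which is
impossible.
\end{proof}

It follows that the types of consecutive edges of a $4$-cycle intersect. This
determines the rotations on the cycle.

\begin{proposition}\label{pro:square}
Let $pxyq$ be a $4$-cycle in $G$, and name the black vertices so that
$\rot(p)=(01234)$ and $\tau(pq)=12$. Then $\rot(q)=(04312)$, and one of the
following two rows applies.
\[
\begin{array}{cccc}
\tau(px)&\rot(x)&\tau(xy)&\rot(y)\\ \hline
23&(04231)&24&(01342)\\
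01&(01432)&14&(02314)
\end{array}
\]
Moreover, a vertex on a $4$-cycle of $G$ has the same rotation as all its twins.
\end{proposition}

\begin{proof}
The naming is possible by Proposition~\ref{pro:edge}, which also computes each
rotation from the types. So we only need to find the types.

The type $\tau(px)$ is a segment of $(01234)$ that meets $12$ and differs from
it, so it is $23$ or $01$. Likewise, $\tau(xy)$ is one of the two other segments
of $\rot(x)$ that meet $\tau(px)$. Also $\tau(xy)\notin P(x,q)$, by
Proposition~\ref{pro:path} for the path $xyq$.

If $\tau(px)=23$, the two segments are $13$ and $24$, and
Proposition~\ref{pro:path}(a) gives $P(x,q)=\{13,04\}$. So $\tau(xy)=24$. If
$\tau(px)=01$, the two segments are $02$ and $14$, and $P(x,q)=\{02,34\}$. So
$\tau(xy)=14$.

Finally, let $y'$ be a twin of $y$. Had we chosen $y'$ instead of $y$ when
forming the core, $pxy'q$ would be a $4$-cycle, with the same $\rot(p)$,
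$\tau(pq)$ and $\tau(px)$. The same row would apply, so $\rot(y')=\rot(y)$. Any
vertex of a $4$-cycle can play the role of $y$.
\end{proof}

\section{Properties of cores. III. Vertices of maximum weight.}\label{sec:heavy}

Let $\mu$ be the maximum weight of a vertex of $G$.

\begin{proposition}\label{pro:heavy}
If $p\in A$ has weight $\mu$, then $N(p)=B$, $t(B)=2\mu$, and some $q\in B$ has
weight $\mu$. The same holds with $A$ and $B$ interchanged.
\end{proposition}

\begin{proof}
Proposition~\ref{pro:bal} for $p$ can be rewritten as
\begin{equation}\label{eq:lower}
t(N(p))=2\mu+t\bigl(B\setminus N(p)\bigr).
\end{equation}
We claim that $p$ has a neighbor $q$ such that $t(N(p)\setminus\{q\})\le\mu$. If
$p$ has one or two neighbors, any of them will do. Otherwise, since any three
segments of a pentagon include two disjoint ones, there are edges $pv$ and $pw$
with disjoint types. By Proposition~\ref{pro:key}, $N(p)=\{v,w,q\}$ for some $q$,
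and $N(v)\cap N(w)=\{p\}$. Proposition~\ref{pro:bal} then gives
\[
t(v)+t(w)+t(A)=t(N(v))+t(N(w))\le t(A)+t(p),
\]
so $t(v)+t(w)\le\mu$, as claimed.

Therefore $t(N(p))\le t(q)+\mu\le2\mu$. Comparing with \eqref{eq:lower}, we find
that $N(p)=B$, $t(B)=2\mu$ and $t(q)=\mu$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}.}\label{sec:proof}

Let $D$ be an antipodal-free optimal drawing of $K_{5,n}$, with $n$ positive and
even, and let $G$ be its core. Take a vertex $p$ of weight $\mu$, say $p\in A$.
Apply Proposition~\ref{pro:heavy} to $p$, and then to the vertex $q\in B$ that it
provides. We obtain
\[
N(p)=B,\qquad N(q)=A,\qquad t(A)=t(B)=2\mu .
\]
Thus $n=4\mu$, which proves (1).

Name the black vertices so that $\rot(p)=(01234)$ and $\tau(pq)=12$. The set
$B\setminus\{q\}$ has weight $\mu$, so it is not empty. Let $x$ be any of its
vertices. By Proposition~\ref{pro:bal},
\[
t\bigl(N(x)\setminus\{p\}\bigr)=t(x)>0 .
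\]
Every $y\in N(x)\setminus\{p\}$ gives a $4$-cycle $pxyq$, so by
Proposition~\ref{pro:square} the type $\tau(px)$ is $23$ or $01$, and it
determines $\tau(xy)$. The edges at $x$ have distinct types, so there is exactly
one such $y$. Call it $x^*$; then $t(x^*)=t(x)$.

The edges at $p$ also have distinct types. Hence $B\setminus\{q\}$ consists of at
most one vertex $x_1$ with $\tau(px_1)=23$, and at most one vertex $x_2$ with
$\tau(px_2)=01$. Let $r$ and $s$ be their respective weights, with the value $0$
for a vertex that is absent. Then $r+s=\mu$. If both are present, then
$x_1^*\ne x_2^*$, because their rotations differ. So the vertices $x_i^*$ have
total weight $\mu=t(A\setminus\{p\})$, and they make up all of $A\setminus\{p\}$.
By Proposition~\ref{pro:square}, the vertices of $G$, with their rotations and
weights, are therefore
\[
\begin{array}{cccccc}
p&q&x_1&x_1^*&x_2&x_2^*\\
(01234)&(04312)&(04231)&(01342)&(01432)&(02314)\\ \hline
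r+s&r+s&r&r&s&s
\end{array}
\]
where columns of weight $0$ are to be ignored. Each of these vertices lies on a
$4$-cycle, and so shares its rotation with all its twins. The white vertices of
$D$ thus have exactly the rotations listed in \eqref{eq:drs}. That is, $D$ is
isomorphic to $D_{r,s}$, and $4(r+s)=n$. This proves (2).\hfill$\Box$

\end{document}
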